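\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Bc}{\overline B}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Removable sets of positive volume]
{Removable sets of positive volume for locally biLipschitz mappings in $\R^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a set $N\subset\R^n$, $n\ge2$, of measure zero such that every
mapping of bounded length distortion defined near $N$ extends to all of $\R^n$
with the same constant. Consequently there are Cantor sets of positive volume
which are removable for locally biLipschitz homeomorphisms. For $n\ge3$ we obtain
domains of arbitrarily small volume on which every locally biLipschitz map is the
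restriction of a biLipschitz homeomorphism of $\R^n$.
\end{abstract}

\maketitle

\section{Statement of results}

Can a set of positive volume be removable? Bishop \cite{B98} studied removability
in space for two classes of homeomorphisms, the quasiconformal and the locally
biLipschitz ones. He found very small non-removable sets for both, and asked, for
the first class, whether positive volume always forces non-removability. We settle
the question for the second class. Removable sets of positive volume exist in every
dimension $n\ge2$, and they are removable even for maps which are not assumed to be
injective or to be defined on the set.

A map is {\it locally $L$-biLipschitz} if each point of its domain has a
neighborhood on which
$$L^{-1}|x-y|\le|f(x)-f(y)|\le L|x-y|.$$
A compact set $E$ is {\it removable} for this class if every homeomorphism of
$\R^n$ which is locally $L$-biLipschitz off $E$, for some $L$, is biLipschitz.
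More generally, a map from an open subset of $\R^n$ to $\R^n$ has
{\it $L$-bounded length distortion}, or is {\it $L$-BLD} \cite{MV}, if it is locally
Lipschitz and for almost every $x$
$$\det Df(x)>0,\qquad L^{-1}|v|\le|Df(x)v|\le L|v|\quad\text{for all }v\in\R^n.$$
Such maps may branch. A locally $L$-biLipschitz map on a connected open set is
$L$-BLD, possibly after a reflection.

\begin{thm}\label{main}
For each $n\ge2$ there is a $\sigma$-compact set $N\subset\R^n$ of measure zero with
the following property. Let $F\subset\Omega\subset\R^n$ be open sets with
$N\cap\Omega\subset F$, and let $L\ge1$. Then every $L$-BLD map $f:F\to\R^n$ extends
to an $L$-BLD map of $\Omega$. If $n\ge3$ and $f$ is locally injective, then so is
the extension.
\end{thm}

The same set $N$ works for all $L$, and nothing is lost in the constant. Every closed
set which misses $N$ is therefore removable. Writing $|A|$ for Lebesgue measure, we
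get the following.

\begin{cor}\label{cantor}
Let $n\ge2$ and $\delta>0$, and let $A\subset\R^n$ be measurable with $|A|<\infty$.
There is a totally disconnected compact set $E\subset A$ with $|A\setminus E|<\delta$
such that, for every $L$, every homeomorphism of $\R^n$ which is locally
$L$-biLipschitz off $E$ is $L$-biLipschitz.
\end{cor}

The earlier removability criteria that I know for this class all concern sets of
measure zero. For example, Bishop \cite[Lemma 7.1]{B98} shows that a null set with
quasiconvex complement is removable. Quasiconvexity makes $f$ Lipschitz whatever the
measure of $E$ may be, so there are sets of positive measure which are removable
for Lipschitz functions; see \cite{KKR}, \cite{Nt}. The difficulty lies in the lower
bound. A segment in the complement of $E$ can be folded, with no change of length, so
that its endpoints come close together. Foldings of this kind are the basis of the
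examples in \cite{B98}.

For the neighboring classes the answer is the opposite of ours. Planar sets of positive
area are never removable for quasiconformal maps (see \cite{KW}), and sets of positive
measure are never removable for continuous $W^{1,p}$ functions with $p<\infty$
\cite{Nt}. By Uy's theorem \cite{Uy}, every compact planar set of positive area admits
a non-constant bounded Lipschitz function which is holomorphic off the set. Thus in
Theorem \ref{main} the lower bound on the derivative cannot be replaced by a bound on
the distortion.

In space, global injectivity is a conclusion rather than a hypothesis.

\begin{cor}\label{hartogs}
For $n\ge3$ and $\delta>0$ there is a domain $D\subset\R^n$ with $|D|<\delta$ such
that, for every $L$, every locally $L$-biLipschitz map $D\to\R^n$ is the restriction of
an $L$-biLipschitz homeomorphism of $\R^n$.
\end{cor}

For $D=\R^n$ this property is a theorem of John \cite{John}. In the plane it fails for
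every dense domain other than $\R^2$, as one sees from the winding map
$(r,\theta)\mapsto(r,2\theta)$ centered at a point outside the domain.

Theorem \ref{main} can also be read as a statement about Jacobians.

\begin{cor}\label{jacobian}
Let $f:\Omega\to\R^n$ be $L$-Lipschitz, and suppose that $\det Df\ge c>0$ almost
everywhere on some neighborhood of $N\cap\Omega$. Then
$\det Df\ge(c/L^{n-1})^n$ almost everywhere on $\Omega$, and $f$ is discrete and open.
\end{cor}

The essential part of $N$ is a union of Sierpi\'nski-type carpets whose holes of
generation $k$ have relative size $\epsilon_k$, where
\begin{equation}\label{sums}
\sum_k\epsilon_k^n=\infty,\qquad\sum_k\epsilon_k^{n+1}<\infty .
\end{equation}
The first condition gives measure zero. The second reflects the fact that a typical line
meets a proportion $\epsilon_k^{n-1}$ of the holes that it passes, and can be bent
around each at a cost of order $\epsilon_k^2$. This way of keeping short curves in the
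image of a null carpet comes from Bishop's planar work on quasiconformal Jacobians
\cite{B07}; see also \cite{MTW} for the geometry of such carpets. In \cite{B07} the map
is quasiconformal on the whole plane from the outset. Here we know only that it is
Lipschitz inside the holes, and their images might pile up and block every short path.
To rule this out we run an induction from small scales to large ones, and use the
topological degree to count the images of the holes.

Two limitations should be stated. We do not address the quasiconformal question of
\cite{B98} (see also \cite{NW}), and we give a sufficient condition for removability,
not a characterization. It would be interesting to know how small $N$ can be. Must it
have Hausdorff dimension $n$? Can the second condition in \eqref{sums} be weakened?

The remaining sections are as follows.
\begin{description}
\item[Section 2] We define the null set $N$.
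\item[Section 3] We find almost straight paths which avoid many small balls.
\item[Section 4] We introduce a version of the BLD condition at a single scale.
\item[Section 5] We show that this condition passes across one generation of holes.
\item[Section 6] We prove the extension statement of Theorem \ref{main}.
\item[Section 7] We prove local injectivity for $n\ge3$.
\item[Section 8] We deduce the corollaries.
\end{description}

\section{A null set with small holes}

We write $B(x,r)$ and $\Bc(x,r)$ for open and closed balls. For $k\ge1$ put
$$r_k=2^{-k^2},\qquad\epsilon_k=\tfrac1{10}k^{-1/n},\qquad\rho_k=\epsilon_kr_k,
\qquad t_k=k^2r_k,\qquad d_k=k^3r_k .$$
Then \eqref{sums} holds, and
\begin{equation}\label{scales}
t_{k+1}\ll d_{k+1}\ll\rho_k\ll r_k\ll t_k\ll d_k ,
\end{equation}
meaning that the ratio of each term to the next tends to $0$ as $k\to\infty$. Here $r_k$
is the spacing of the holes of generation $k$ and $\rho_k$ is their radius. The number
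$t_k$ is the scale at which we will test the map, and $d_k$ is a safety margin.

Define
$$H_k=\bigcup_{a\in r_k\Z^n}B(a,\rho_k),\qquad
N_j=\R^n\setminus\bigcup_{k\ge j}H_k .$$
Let $N$ be the union of the closed sets $N_1,N_2,\dots$ and of all hyperplanes given by
an equation with rational coefficients.

\begin{lemma}\label{null}
The set $N$ is $\sigma$-compact and has measure zero. It contains every segment with
rational endpoints, and every set disjoint from $N$ is totally disconnected.
\end{lemma}

\begin{proof}
Let $G_k$ be the union of the half-open cubes of the grid $r_{k+1}\Z^n$ which are contained
in $H_k$. Whether a point of $[0,1)^n$ belongs to $G_k$ depends only on the binary digits
of its coordinates in positions $k^2+1,\dots,(k+1)^2$. The sets $G_k$ are therefore
independent events in $[0,1)^n$. Since $r_{k+1}\ll\rho_k$, their probabilities are at least
$c(n)\epsilon_k^n$ for large $k$. By \eqref{sums} and the Borel--Cantelli lemma, almost
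every point lies in infinitely many $H_k$. Thus $|N_j|=0$ for each $j$, and $|N|=0$.

A line through two rational points lies in a rational hyperplane, and any two distinct
points are separated by such a hyperplane. This gives the last two claims.
\end{proof}

\section{A short detour}

The following lemma is the source of the exponent $n+1$.

\begin{lemma}\label{detour}
For each $m$ there are $C,\delta>0$, depending only on $m$ and $n$, with the following
property. Let $P\subset\R^n$ be a finite set with at most $m$ points in any ball of radius
$r$, and let $0<\rho\le\delta r$. For any $p,q\in\R^n$ there is a path $\Gamma$ such that
\begin{enumerate}
\item $\Gamma$ starts in $\Bc(p,2r)$ and ends in $\Bc(q,2r)$;
\item $\dist(\Gamma,P)>\rho$;
\item $\operatorname{length}(\Gamma)\le|p-q|+C(|p-q|+r)(\rho/r)^{n+1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $r=1$, $p=0$ and $q=\ell e_1$ with $\ell\ge0$. Our path will stay within
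distance $2$ of the segment $[p,q]$, so we may discard the points of $P$ at distance more
than $4$ from it. Then $\#P\le C(\ell+1)$. Moreover, there is an integer $m_1=m_1(m,n)$ such
that at most $m_1$ points of $P$ have their first coordinate in any given interval of
length $2$. Put $\lambda=1/(3m_1+3)$ and $\delta=\lambda/2$.

Let $z$ be a point of the unit ball of $e_1^\perp$. Say that $a\in P$ is {\it hit} if its
distance to the line $z+\R e_1$ is at most $\rho$. A given point is hit for a proportion at
most $\rho^{n-1}$ of the possible $z$. We may therefore fix $z$ so that at most
$C(\ell+1)\rho^{n-1}$ points are hit.

For each integer $i$, cut $[i,i+1]$ into $m_1+1$ equal intervals. One of them contains no
first coordinate of a point of $P$ in its interior. Let $J_i$ be its middle third. Then
$J_i$ has length $\lambda$, and its distance from all these first coordinates is at least
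$\lambda>\rho$. Let $I_i$ be the interval between $J_{i-1}$ and $J_i$, and let $P_i$ be the
set of points of $P$ with first coordinate in $I_i$. Thus $\#P_i\le m_1$.

If no point of $P_i$ is hit, put $h_i=0$. Otherwise choose
$$h_i\in\{3\rho,6\rho,\dots,3(m_1+1)\rho\}$$
so that the line $z+h_ie_2+\R e_1$ has distance more than $\rho$ from $P_i$. This is
possible because each point of $P_i$ excludes at most one value. Let $h$ be the continuous
function which equals $h_i$ on $I_i$ and is affine on each $J_i$, and define
$$\Gamma(u)=z+ue_1+h(u)e_2,\qquad0\le u\le\ell .$$

Since $0\le h\le1/2$, (1) holds. For $u\in I_i$, the point $\Gamma(u)$ has distance more than
$\rho$ from $P_i$ by the choice of $h_i$. In all other cases the first coordinates of
$\Gamma(u)$ and of a point of $P$ already differ by more than $\rho$. This proves (2).

Finally, the number of $J_i$ on which $h$ is not constant is at most twice the number of
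points hit. Each such interval adds at most $(3(m_1+1)\rho)^2/(2\lambda)\le C\rho^2$ to the
length. This proves (3).
\end{proof}

\section{Bounded length distortion at one scale}

We use the Brouwer degree $\deg(f,U,w)$, defined for a continuous map $f$, a bounded open
set $U$ and a point $w\notin f(\partial U)$. We need the following standard facts about an
$L$-BLD map $f$; see \cite{MV} and \cite[Chapters I and II]{Ri}.

\begin{itemize}
\item[(F1)] The map $f$ is discrete, open and sense-preserving (Reshetnyak's theorem). If
$\overline U$ lies in its domain, then $\deg(f,U,w)$ is the sum of the local indices of $f$
at the points of $U\cap f^{-1}(w)$. Each index is at least $1$. It is at least $2$ exactly
at the {\it branch points}, where $f$ is not locally injective.
\item[(F2)] The map $f$ changes the length of every path by a factor between $L^{-1}$ and
$L$. In particular it is locally $L$-biLipschitz away from its branch points.
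\item[(F3)] If $\Bc(x,Lt)$ lies in the domain of $f$, then
$f(\Bc(x,Lt))\supset\Bc(f(x),t)$. This follows from (F2) by path lifting.
\end{itemize}

Now let $f:\R^n\to\R^n$ be continuous, let $D$ be open, and let $M\ge1$ and $t>0$. We say
that $f$ is {\it $(M,t)$-good in $D$} if
\begin{itemize}
\item[(G1)] $f(\Bc(x,Mt))\supset\Bc(f(x),t)$ for every $x\in D$;
\item[(G2)] $\deg(f,U,w)\ge0$ whenever $U\subset D$ is a bounded open set and
$\dist(w,f(\partial U))\ge t$.
\end{itemize}
The property persists if we increase $M$ or shrink $D$. By (F1) and (F3), a map which is
$L$-BLD on a neighborhood of $\{x:\dist(x,D)\le Lt\}$ is $(L,t)$-good in $D$.

\begin{lemma}\label{chain}
Suppose $f$ satisfies (G1) in $D$, and let $\Gamma$ be a path of length $\ell$ starting at
$f(x)$. Assume that every $y\in\Bc(x,M(\ell+t))$ with $f(y)\in\Gamma$ belongs to $D$. Then
the final point of $\Gamma$ has a preimage in $\Bc(x,M(\ell+t))$.
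\end{lemma}

\begin{proof}
Cut $\Gamma$ into at most $1+\ell/t$ arcs of length at most $t$. Starting from $x$, use (G1)
to choose a preimage of each division point within distance $Mt$ of the previous one. All
the points chosen lie in $\Bc(x,M(\ell+t))$ and are mapped into $\Gamma$. Hence they lie in
$D$, and the process can be continued to the end.
\end{proof}

\begin{lemma}\label{limit}
Let $f_i:\R^n\to\R^n$ be continuous maps converging locally uniformly to $g$, and let
$M_i\to M$ and $s_i\to0$. Suppose that $g$ is differentiable at $x$, and that $f_i$ is
$(M_i,s_i)$-good in a fixed neighborhood of $x$ for all large $i$. Then $\det Dg(x)>0$ and
$\|Dg(x)^{-1}\|\le M$.
\end{lemma}

\begin{proof}
For small $s>0$ and large $i$, Lemma \ref{chain} applied to segments gives
$$f_i(\Bc(x,M_i(s+s_i)))\supset\Bc(f_i(x),s).$$
By compactness, $g(\Bc(x,Ms))\supset\Bc(g(x),s)$. Letting $s\to0$, we find that $Dg(x)$ maps
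$\Bc(0,M)$ onto a set containing $\Bc(0,1)$. Thus $Dg(x)$ is invertible and
$\|Dg(x)^{-1}\|\le M$.

If $U$ is a small ball centered at $x$, then $g(x)\notin g(\partial U)$ and
$\deg(g,U,g(x))$ is the sign of $\det Dg(x)$. For large $i$ this degree equals
$\deg(f_i,U,g(x))$, which is non-negative by (G2).
\end{proof}

The next lemma says that, seen from a sufficiently large scale, a good map has positive
local degree. This remains true in the presence of one small hole.

\begin{lemma}\label{sphere}
Given $L,M\ge1$ there is $c=c(n,L,M)\in(0,1)$ with the following property. Let
$f:\R^n\to\R^n$ be $L$-Lipschitz and $(M,t)$-good in $B(x,\sigma)\setminus Z$, where
$t\le c\sigma$ and $Z$ is a closed set, possibly empty, of diameter at most $c\sigma$. Then
there is $\tau\in(\sigma/4,\sigma/2)$ such that
$$|f-f(x)|\ge c\sigma\ \text{ on }\partial B(x,\tau),\qquad\deg(f,B(x,\tau),f(x))\ge1 .$$
\end{lemma}

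\begin{proof}
Suppose that for each $i\ge2$ the statement with $c=1/i$ fails for some map $f_i$ and set
$Z_i$. After translating and rescaling, $x=0$, $\sigma=1$ and $f_i(0)=0$. Passing to a
subsequence, the $f_i$ converge locally uniformly to an $L$-Lipschitz map $g$, and the sets
$Z_i\cap\Bc(0,1)$ are either all empty or converge to a single point.

Lemma \ref{limit} applies at almost every point of $B(0,1)$, so $g$ is BLD there. By (F1),
$g^{-1}(0)$ is discrete in $B(0,1)$. Hence there is $\tau\in(1/4,1/2)$ such that $g\ne0$ on
$\partial B(0,\tau)$, and then $\deg(g,B(0,\tau),0)\ge1$. By uniform convergence, $f_i$
satisfies the conclusion with this $\tau$ and with $c=1/i$ when $i$ is large. This is a
contradiction.
\end{proof}

\section{Filling in one generation of holes}

We come to the inductive step. Nothing is assumed about $f$ in the holes of generation $k$
except the Lipschitz bound.

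\begin{prop}\label{step}
Given $L\ge1$ there are $k_0$ and $C_0$, depending only on $n$ and $L$, with the following
property. Let $f:\R^n\to\R^n$ be $L$-Lipschitz, let $Y\subset\R^n$ be non-empty, and let
$k\ge k_0$ and $1\le M\le2L$. Suppose that $f$ is $(M,t_{k+1})$-good in
$$\{x:\dist(x,Y\cup H_k)>d_{k+1}\}.$$
Then $f$ is $(M',t_k)$-good in $\{x:\dist(x,Y)>d_k\}$, where
$$M'=(1+C_0k^{-1-1/n})M .$$
\end{prop}

\begin{proof}
All constants in this proof depend only on $n$ and $L$. We use \eqref{scales} repeatedly,
taking $k_0$ as large as necessary. Write $r=r_k$, $\rho=\rho_k$, $t=t_k$, $t'=t_{k+1}$ and
$d=d_k$. Put
\begin{gather*}
D=\{\dist(\cdot,Y)>d\},\qquad D'=\{\dist(\cdot,Y)>3d/4\},\\
D''=\{\dist(\cdot,Y)>d/2\},\qquad Z=\bigcup_{a\in r\Z^n}\Bc(a,2\rho).
\end{gather*}
Since $d_{k+1}\le\min(\rho,d/2)$, the hypothesis implies that
\begin{equation}\label{fine}
f\text{ is }(M,t')\text{-good in }D''\setminus Z .
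\end{equation}

{\bf Step 1: Positive degree at scale $r$.}
Let $x\in D'$. The ball $B(x,r/4)$ lies in $D''$ and meets at most one of the balls forming
$Z$. Since $\rho$ and $t'$ are small compared with $r$, we may apply Lemma \ref{sphere} with
$\sigma=r/4$ and the constant $c_1=c(n,L,2L)$. Put $s=c_1r/16$. We obtain a ball $B_x$
centered at $x$, of radius less than $r/8$, such that
\begin{equation}\label{Bx}
\begin{gathered}
|f-f(x)|\ge4s\ \text{ on }\partial B_x,\\
\deg(f,B_x,w)\ge1\ \text{ for all }w\in B(f(x),4s).
\end{gathered}
\end{equation}
In particular $f(\Bc(x,r))\supset\Bc(f(x),s)$. So (G1) holds in $D'$ with the parameters
$(M_1,s)$, where $M_1=r/s=16/c_1$.

{\bf Step 2: The degree is non-negative across the holes.}
Let $U\subset D'$ be a bounded open set, and suppose that $\dist(w,f(\partial U))\ge s$. We
claim that $\deg(f,U,w)\ge0$.

The compact set $\overline U\cap f^{-1}(w)$ is covered by finitely many components $V$ of
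$U\cap f^{-1}(B(w,s))$. The degree $\deg(f,U,w)$ is the sum of the corresponding numbers
$\deg(f,V,w)$, so it is enough to consider one such $V$. On $\partial V$ we have $|f-w|=s$.

Fix $x\in V$. On $V$ we have $|f-f(x)|<2s$, so $V$ misses $\partial B_x$ by \eqref{Bx}. As $V$
is connected, $V\subset B_x$. Hence there is a lattice point $a$ with
$V\cap Z\subset\Bc(a,2\rho)$. Choose $w'\in B(w,s/2)$ with $|w'-f(a)|\ge s/4$. Since
$2L\rho\le s/8$, the point $w'$ has distance at least $s/8$ from both $f(\partial V)$ and
$f(\Bc(a,2\rho))$. Therefore
$$\deg(f,V,w)=\deg(f,V,w')=\deg(f,V\setminus\Bc(a,2\rho),w')\ge0 .$$
The last inequality follows from \eqref{fine}, because $t'\le s/8$. This proves the claim.

Together with Step 1, it shows that
\begin{equation}\label{crude}
f\text{ is }(M_1,s)\text{-good in }D' .
\end{equation}
Since $t\ge s$ and $D\subset D'$, we have in particular proved (G2) in $D$ at scale $t$.
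The constant $M_1$ is far too large for the induction. We use \eqref{crude} to count the
holes, and then return to \eqref{fine}.

{\bf Step 3: The images of the holes do not pile up.}
Fix $x\in D$, and put
$$R=8Lt,\qquad A=r\Z^n\cap B(x,R).$$
Since $t\ll d$, we have $B(x,13R)\subset D'$. We claim that there is a constant $m_0$ such
that
\begin{equation}\label{count}
\#\{a\in A:|f(a)-w|<s\}\le m_0\qquad\text{for every }w\in\R^n .
\end{equation}

Let $a_1,\dots,a_p$ be the points in question, and assume that $p\ge1$. Put $\sigma=12R$ and
$c_2=c(n,L,M_1)$. Since $r\ll t$, we have $s\le c_2\sigma/2$. By \eqref{crude}, Lemma
\ref{sphere} applies to $B(a_1,\sigma)$ with no exceptional set. It gives a ball
$U=B(a_1,\tau)$, with $3R<\tau<6R$, such that $|f-f(a_1)|\ge c_2\sigma$ on $\partial U$.

The degree $\deg(f,U,\cdot)$ is then constant on $B(f(a_1),c_2\sigma)$, a ball which contains
$w$. Almost every point of this ball has at least $\deg(f,U,w)$ preimages in $U$. Since
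$|\det Df|\le L^n$, the area formula yields
$$\deg(f,U,w)\le\frac{L^n\tau^n}{(c_2\sigma)^n}\le(L/c_2)^n=:m_0 .$$

On the other hand, the closed balls $\overline{B_{a_i}}$ are disjoint and lie in $U$. By
\eqref{Bx}, $\deg(f,B_{a_i},w)\ge1$ and $\dist(w,f(\partial B_{a_i}))\ge3s$. Also
$\dist(w,f(\partial U))\ge c_2\sigma-s\ge s$. Thus Step 2 applies to
$U_0=U\setminus\bigcup_i\overline{B_{a_i}}$, and
$$\deg(f,U,w)=\deg(f,U_0,w)+\sum_{i=1}^p\deg(f,B_{a_i},w)\ge p .$$
This proves \eqref{count}. As $r/s$ is a constant, it follows that $f(A)$ has at most $m$
points in any ball of radius $r$, for some constant $m$.

{\bf Step 4: Lifting a detour.}
With $x$ and $A$ as in Step 3, let $w\in\Bc(f(x),t)$. We must find a preimage of $w$ in
$\Bc(x,M't)$.

Apply Lemma \ref{detour} to the set $P=f(A)$ and the points $p=f(x)$, $q=w$, with $2L\rho$ in
place of $\rho$. This is allowed because $\rho\ll r$. We get a path $\Gamma$ from a point
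$w_1\in\Bc(f(x),2r)$ to a point $w_2\in\Bc(w,2r)$, with $\dist(\Gamma,f(A))>2L\rho$. Its
length $\ell$ satisfies
$$\ell\le(1+C\epsilon_k^{n+1})t .$$
We note that
\begin{equation}\label{avoid}
y\in B(x,R-r)\ \text{ and }\ f(y)\in\Gamma\quad\Longrightarrow\quad y\in D''\setminus Z .
\end{equation}
Indeed, such a point $y$ lies in $D'$. If it belonged to $\Bc(a,2\rho)$ for a lattice point
$a$, we would have $a\in A$ and $|f(y)-f(a)|\le2L\rho$, contrary to the choice of $\Gamma$.

We now use Lemma \ref{chain} three times. First, \eqref{crude} and the segment $[f(x),w_1]$
give a point $x_1$ with
$$f(x_1)=w_1,\qquad|x_1-x|\le M_1(2r+s)\le Cr .$$
Next, $M\le2L$ and $\ell+t'\le2t$, so the ball $\Bc(x_1,M(\ell+t'))$ lies in $B(x,R-r)$. By
\eqref{fine} and \eqref{avoid}, we may apply the lemma to $\Gamma$. This gives a point $x_2$
with
$$f(x_2)=w_2,\qquad|x_2-x_1|\le M(\ell+t') .$$
Finally, \eqref{crude} and the segment $[w_2,w]$ give a point $x_3$ with $f(x_3)=w$ and
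$|x_3-x_2|\le Cr$.

Since $t'\le r=k^{-2}t$ and $M\ge1$, we conclude that
$$|x_3-x|\le M(\ell+t')+Cr\le Mt\,(1+C\epsilon_k^{n+1}+Ck^{-2})
\le Mt\,(1+C_0k^{-1-1/n}).$$
This is (G1) in $D$ with the parameters $(M',t)$.
\end{proof}

\section{Removability for BLD mappings in $\R^n$}

We prove the first assertion of Theorem \ref{main}. Since $F$ is dense in $\Omega$, a
continuous extension is unique. It therefore suffices to work in a ball $B$ with
$\Bc\subset\Omega$, and to extend $f$ from $F\cap B$ to an $L$-BLD map of $B$.

By Lemma \ref{null}, $F$ contains every segment joining two rational points of $B$. By (F2),
$f$ is $L$-Lipschitz on the rational points of $B$. This restriction extends to an
$L$-Lipschitz map on $\Bc$, which agrees with $f$ on $F\cap\Bc$ by continuity. Composing with
the nearest point projection onto $\Bc$, we obtain an $L$-Lipschitz map of $\R^n$. We denote it
again by $f$. It remains to bound its derivative from below and to determine the sign of its
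Jacobian.

Let $k_0$ and $C_0$ be as in Proposition \ref{step}, and put
$$L_k=L\prod_{i\ge k}(1+C_0i^{-1-1/n}).$$
The product converges, and $L_k$ decreases to $L$. Fix $j\ge k_0$ with $L_j\le2L$. For $k\ge j$
define
$$Y_k=(\R^n\setminus B)\cup\bigcup_{j\le i<k}H_i,\qquad D_k=\{x:\dist(x,Y_k)>d_k\}.$$

The compact sets $\Bc\setminus\bigcup_{j\le i<k}H_i$ decrease to $\Bc\cap N_j$, which lies in
the open set $F$. Hence $\R^n\setminus Y_k\subset F\cap B$ for all large $k$. Since
$Lt_k<d_k$ when $k>L$, (F1) and (F3) show that $f$ is $(L,t_k)$-good in $D_k$ for all large
$k$. In particular it is $(L_k,t_k)$-good there. How large $k$ must be depends on $F$, but this
will not matter.

Now descend. If $k\ge j$ and $f$ is $(L_{k+1},t_{k+1})$-good in $D_{k+1}$, then Proposition
\ref{step}, with $Y=Y_k$ and $M=L_{k+1}\le2L$, shows that $f$ is $(L_k,t_k)$-good in $D_k$.
After finitely many steps we reach $k=j$, where no holes remain. Thus
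$$f\text{ is }(L_j,t_j)\text{-good in }\{x\in B:\dist(x,\partial B)>d_j\}.$$

This holds for every large $j$. Since $L_j\to L$ and $t_j,d_j\to0$, we may apply Lemma
\ref{limit} to the constant sequence $f$. At every point of differentiability in $B$ we get
$\det Df>0$ and $\|Df^{-1}\|\le L$. As $f$ is $L$-Lipschitz, it is $L$-BLD in $B$. \qed

\section{Local injectivity in $\R^n$, $n\ge3$}

To complete the proof of Theorem \ref{main}, we show that when $n\ge3$ a non-empty branch set
of a BLD map must meet $N$. We use John's theorem \cite{John} that a locally $L$-biLipschitz
map of a ball $B(x,r)\subset\R^n$ into $\R^n$ is $L$-biLipschitz on $B(x,r/L^2)$. The first step
is that branch sets are uniformly perfect.

\begin{lemma}\label{perfect}
Let $n\ge3$ and $L\ge1$. There is $\Lambda>1$ such that if $f$ is $L$-BLD in $B(x,\sigma)$ and
$x$ is a branch point, then $f$ has a branch point $y$ with
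$\sigma/\Lambda\le|y-x|<\sigma$.
\end{lemma}

\begin{proof}
Otherwise there are $L$-BLD maps $f_i$ of $B(0,1)$, with $f_i(0)=0$, which branch at $0$ but at
no point of $\{1/i\le|y|<1\}$. Extend them to $L$-Lipschitz maps of $\R^n$, and pass to a
subsequence converging locally uniformly to a map $g$. By (F1), (F3) and Lemma \ref{limit},
$g$ is $L$-BLD in $B(0,1)$. By (F2) and John's theorem, each point of $B(0,1)\setminus\{0\}$ has
a fixed neighborhood on which $f_i$ is $L$-biLipschitz for all large $i$. So $g$ is locally
injective except possibly at $0$.

We recall why a branch point cannot be isolated when $n\ge3$. Since $g$ is discrete and open,
there is a small connected neighborhood $V$ of $0$ which $g$ maps properly onto a ball $B'$
centered at $0$, with $V\cap g^{-1}(0)=\{0\}$; see \cite[Section I.4]{Ri}. Then
$g:V\setminus\{0\}\to B'\setminus\{0\}$ is a covering map with connected domain and simply
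connected target. Hence $g$ is injective on $V$.

It follows that $\deg(g,B(0,\tau),0)=1$ for some small $\tau$, and so
$\deg(f_i,B(0,\tau),0)=1$ for large $i$. But $f_i$ branches at $0$, so this degree is at least $2$
by (F1), a contradiction.
\end{proof}

Now let $n\ge3$, let $f$ be $L$-BLD in $\Omega$, and suppose that its branch set $S$ is not
empty. This set is relatively closed in $\Omega$. We find a point of $S\cap N$ by stepping away
from one generation of holes at a time, as in Schmidt's construction of badly approximable
points \cite{Sch}.

Fix $x_*\in S$. Choose $j$ so large that
$4\Lambda\sum_{k\ge j}\rho_k<\dist(x_*,\R^n\setminus\Omega)$ and
$$(4\Lambda+4)\rho_k\le r_k,\qquad4\Lambda\sum_{i>k}\rho_i\le\rho_k\qquad\text{for all }k\ge j .$$
Starting with $x_j=x_*$, we choose points $x_k\in S$ such that
$$|x_{k+1}-x_k|\le4\Lambda\rho_k,\qquad\dist(x_{k+1},r_k\Z^n)\ge2\rho_k .$$
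If $\dist(x_k,r_k\Z^n)\ge2\rho_k$, take $x_{k+1}=x_k$. Otherwise $|x_k-a|<2\rho_k$ for a lattice
point $a$. Lemma \ref{perfect} then gives $x_{k+1}\in S$ with
$4\rho_k\le|x_{k+1}-x_k|<4\Lambda\rho_k$. Its distance from $a$ is at least $2\rho_k$, and its
distance from any other lattice point is at least $r_k-(4\Lambda+2)\rho_k\ge2\rho_k$.

The points $x_k$ converge to some $x\in S$, and $|x-x_{k+1}|\le\rho_k$ for every $k\ge j$. Hence
$\dist(x,r_k\Z^n)\ge\rho_k$ for every $k\ge j$, that is, $x\in N_j$.

If $f$ is locally injective on an open set containing $N\cap\Omega$, this is impossible. So
$S$ is empty, and the proof of Theorem \ref{main} is complete. \qed

\section{Removable Cantor sets and small domains}

\begin{proof}[Proof of Corollary \ref{cantor}]
Since $|N|=0$, there is a compact set $E\subset A\setminus N$ with $|A\setminus E|<\delta$. It is
totally disconnected by Lemma \ref{null}. Let $f$ be a homeomorphism of $\R^n$ which is locally
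$L$-biLipschitz off $E$. After a reflection we may assume that $f$ is sense-preserving, so that
it is $L$-BLD on $F=\R^n\setminus E$. By Theorem \ref{main}, $f|_F$ has an $L$-BLD extension to
$\R^n$. This extension equals $f$, because $F$ is dense. Applying (F2) to segments and to
preimages of segments shows that both $f$ and $f^{-1}$ are $L$-Lipschitz.
\end{proof}

\begin{proof}[Proof of Corollary \ref{hartogs}]
Let $D$ be an open set containing $N$ with $|D|<\delta$. It is connected, since it contains all
segments with rational endpoints. A locally $L$-biLipschitz map on $D$ therefore has constant
orientation, and after a reflection it is $L$-BLD. By Theorem \ref{main} it extends to a locally
injective $L$-BLD map of $\R^n$. The extension is locally $L$-biLipschitz by (F2). By John's
theorem, applied to arbitrarily large balls, it is $L$-biLipschitz. Its image is open and
closed, hence all of $\R^n$.
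\end{proof}

\begin{proof}[Proof of Corollary \ref{jacobian}]
Put $a=c/L^{n-1}$. Almost everywhere on the given neighborhood, the singular values of $Df$ lie
in $[a,L]$ and the Jacobian is positive. Thus $(aL)^{-1/2}f$ is $(L/a)^{1/2}$-BLD there. By
Theorem \ref{main} and continuity, the same is true on $\Omega$. Hence, almost everywhere on
$\Omega$, the Jacobian of $f$ is positive and its singular values are at least $a$. This gives
$\det Df\ge a^n$, and (F1) shows that $f$ is discrete and open.
\end{proof}

\begin{thebibliography}{99}

\bibitem{B98} C.~J. Bishop, {\it Non-removable sets for quasiconformal and locally biLipschitz
mappings in $\R^3$}, Stony Brook IMS Preprint 1998/6, arXiv:math/9806015.

\bibitem{B07} C.~J. Bishop, {\it An $A_1$ weight not comparable with any quasiconformal
Jacobian}, In the tradition of Ahlfors--Bers IV, Contemp. Math. {\bf 432} (2007), 7--18.

\bibitem{John} F. John, {\it On quasi-isometric mappings, I}, Comm. Pure Appl. Math.
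{\bf 21} (1968), 77--110.

\bibitem{KKR} S. Kalmykov, L.~V. Kovalev and T. Rajala, {\it Removable sets for intrinsic metric
and for holomorphic functions}, J. Anal. Math. {\bf 139} (2019), 751--772.

\bibitem{KW} R. Kaufman and J.-M. Wu, {\it On removable sets for quasiconformal mappings},
Ark. Mat. {\bf 34} (1996), 141--158.

\bibitem{MTW} J.~M. Mackay, J.~T. Tyson and K. Wildrick, {\it Modulus and Poincar\'e inequalities
on non-self-similar Sierpi\'nski carpets}, Geom. Funct. Anal. {\bf 23} (2013), 985--1034.

\bibitem{MV} O. Martio and J. V\"ais\"al\"a, {\it Elliptic equations and maps of bounded length
distortion}, Math. Ann. {\bf 282} (1988), 423--443.

\bibitem{Nt} D. Ntalampekos, {\it Non-removability of the Sierpi\'nski gasket}, Invent. Math.
{\bf 216} (2019), 519--595.

\bibitem{NW} D. Ntalampekos and J.-M. Wu, {\it Non-removability of Sierpi\'nski spaces},
arXiv:1812.09246.

\bibitem{Ri} S. Rickman, {\it Quasiregular mappings}, Springer-Verlag, Berlin, 1993.

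\bibitem{Sch} W.~M. Schmidt, {\it On badly approximable numbers and certain games}, Trans. Amer.
Math. Soc. {\bf 123} (1966), 178--199.

\bibitem{Uy} N.~X. Uy, {\it Removable sets of analytic functions satisfying a Lipschitz
condition}, Ark. Mat. {\bf 17} (1979), 19--27.

\end{thebibliography}

\end{document}
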